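\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\bst}{\mathsf{B}\Sigma^0_2}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\rcolor}{\mathsf{RCOLOR}_2}
\newcommand{\rsat}{\mathsf{RSAT}}
\newcommand{\lrsat}{\mathsf{LRSAT}}
\newcommand{\aff}{\rsat(\mathrm{Affine})}
\newcommand{\bij}{\rsat(\mathrm{Bijunctive})}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\lw}{\langle}
\newcommand{\rw}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Separating Ramsey-type satisfaction problems]{Separating the Ramsey-type satisfaction problems\\ in reverse mathematics}
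\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patey showed that every Ramsey-type Boolean satisfaction principle is either provable in $\rca$ or equivalent to one of four statements, and asked how these four are related. We determine all the implications between them, over $\rca$ and over $\rca+\bst$. The five classes of the dichotomy are distinct, and the affine and bijunctive principles are incomparable. The main step is the construction of a nonstandard model in which the principle for linear equations holds and the principle for 2-clauses fails. In particular, Ramsey-type 2-satisfiability is strictly stronger than Ramsey-type 2-coloring of graphs.
\end{abstract}

\maketitle

\section{Introduction}

The difficulty of a Boolean satisfaction problem depends on the constraints it may use. Schaefer~\cite{schaefer} proved that every finite constraint language gives a problem which is tractable or NP-complete. Two of the tractable cases rely on very different algorithms: linear equations are solved by elimination, and clauses with two literals by propagation. Graph 2-coloring is a special case of both.

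Reverse mathematics compares the infinite versions of these problems by asking which of them imply which others over the base theory $\rca$. Flood~\cite{flood} introduced the Ramsey-type weak K\"onig's lemma $\rwkl$, which asks only for an infinite set on which some path through a tree is constant. Bienvenu, Patey and Shafer~\cite{bps} weakened satisfiability and graph coloring in the same way, and Patey~\cite{patey} proved an analogue of Schaefer's theorem for the resulting principles. His theorem sorts them into at most five classes, and leaves open whether the four nontrivial classes differ. We show that they do, and determine their order.

\subsection{Definitions and notations}

We refer to Simpson~\cite{simpson} for $\rca$. By Hirst~\cite{hirst}, the bounding scheme $\bst$ is equivalent over $\rca$ to the pigeonhole principle ``every coloring of $\mathbb N$ with finitely many colors has an infinite color class''. The principle $\dnr$ states that for every $X$ there is a function $f$ with $f(e)\neq\Phi^X_e(e)$ for all $e$. For $X=\emptyset$, such a function is called \emph{diagonally non-computable} (d.n.c.).

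We identify the truth values with the elements of the field $\Ft$. A Boolean relation is \emph{affine} if it is defined by linear equations over $\Ft$, and \emph{bijunctive} if it is defined by clauses with at most two literals. It is \emph{Horn} (resp.\ \emph{co-Horn}) if it is defined by clauses with at most one positive (resp.\ negative) literal, and \emph{$\eps$-valid} if it contains $(\eps,\dots,\eps)$. A set $S$ of relations has one of these properties if all its members do. An \emph{$S$-formula} is a relation of $S$ applied to a tuple of variables.

\begin{definition}
Let $C$ be a set of formulas. A set $H$ of variables is \emph{homogeneous} for $C$ if, for some $\eps\in\Ft$, every finite subset of $C$ has a satisfying assignment which gives the value $\eps$ to its variables in $H$.

$\lrsat(S)$ is the statement ``If $C$ is a finitely satisfiable set of $S$-formulas over a set $V$ of variables, then every infinite $L\subseteq V$ has an infinite subset homogeneous for $C$''. $\rsat(S)$ is the special case $L=V$.
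\end{definition}

We write $\aff$ and $\bij$ when $S$ is the set of all affine, resp.\ all bijunctive relations. Over $\rca$, the principle for arbitrary formulas is equivalent to $\rwkl$, and $\lrsat(\{\neq\})$ is equivalent to the coloring principle $\rcolor$ for bipartite graphs~\cite{bps,patey}.

\subsection{Dichotomies}

Call $S$ \emph{trivial} if it is $0$-valid, $1$-valid, Horn or co-Horn.

\begin{theorem}[Patey~{\cite[Sections 3 and 4]{patey}}]\label{thm:patey}
Let $S$ be a finite set of Boolean relations. If $S$ is trivial, then $\rca\vdash\lrsat(S)$. Otherwise, $\lrsat(S)$ is equivalent over $\rca$ to
\begin{itemize}
\item[1.] $\rcolor$, if $S$ is both affine and bijunctive;
\item[2.] $\aff$, if $S$ is affine and not bijunctive;
\item[3.] $\bij$, if $S$ is bijunctive and not affine;
\item[4.] $\rwkl$, if $S$ is neither.
\end{itemize}
Moreover, over $\rca$, the principles $\aff$ and $\bij$ are equivalent to their $\lrsat$ versions, and $\aff$ implies $\dnr$.
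\end{theorem}

There is an $\omega$-model of $\dnr$, and even of weak weak K\"onig's lemma, in which $\rcolor$ fails~\cite{bps}. So none of the four principles is provable in $\rca$. Patey asked for the relations between them~\cite[Section 5]{patey}; see also~\cite[Section 3]{open}. We prove the following theorem.

\begin{theorem}\label{thm:main}
Over $\rca$, and also over $\rca+\bst$, the implications between the four principles are exactly those generated by the arrows below.
\[
\begin{array}{ccccc}
 & & \aff & & \\
 & \nearrow & & \searrow & \\
\rwkl & & & & \rcolor\\
 & \searrow & & \nearrow & \\
 & & \bij & &
\end{array}
\]
Hence the principles $\lrsat(S)$ fall into exactly five equivalence classes.
\end{theorem}

Together with Theorem~\ref{thm:patey}, this decides every implication between two finite languages.

\begin{corollary}
Let $S$ and $S'$ be nontrivial finite sets of Boolean relations. Then $\rca\vdash\lrsat(S)\to\lrsat(S')$ if and only if $S'$ is affine whenever $S$ is, and $S'$ is bijunctive whenever $S$ is.
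\end{corollary}

Theorem~\ref{thm:main} rests on two separations. The first is our main result and occupies most of the paper.

\begin{theorem}\label{thm:aff}
$\rca+\bst+\aff\nvdash\bij$.
\end{theorem}

The second has a short proof, which we give in Section~\ref{sec:bij}.

\begin{theorem}\label{thm:bij}
There is an $\omega$-model of $\rca+\bij$ in which $\dnr$, and hence $\aff$, fails.
\end{theorem}

The model for Theorem~\ref{thm:aff} is nonstandard, like those used for separations over $\rca+\bst$ by Chong, Slaman and Yang~\cite{csy} and by Dorais, Hirst and Shafer~\cite{dhs}. We build a bijunctive instance along a tree of nested words. In these words the label of a block comes \emph{after} the block, so we can choose clauses after seeing a candidate for a homogeneous set (Section~\ref{sec:words}). Any affine instance defined along the tree has a homogeneous set along a subtree which retains this freedom (Section~\ref{sec:affine}). Each passage to a subtree costs at most one unit of a measure of largeness. As in the indicator method of Kirby and Paris~\cite{kp}, a nonstandard supply of units pays for countably many steps (Section~\ref{sec:model}).

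\section{Nested words}\label{sec:words}

Sections~\ref{sec:words} and~\ref{sec:affine} are ordinary combinatorics. No object in them is required to be computable.

\subsection{Words and embeddings}

\begin{definition}
A \emph{profile} is a finite or infinite sequence $\Lambda=(R_i,O_i)_{i<d}$ of pairs of non-empty finite sets. The elements of $R_i$ are \emph{roles} and those of $O_i$ are \emph{options}. We define strings by recursion.
\begin{itemize}
\item The only \emph{$0$-word} is the letter $\bullet$, called an \emph{atom}.
\item An \emph{$i$-round} is a string $[\,w_1r_1\cdots w_nr_n\,]$, where $n\geq0$, the $w_j$ are $i$-words and $r_j\in R_i$. We say that it \emph{lists} $w_j$ \emph{with role} $r_j$.
\item An \emph{$(i+1)$-word} is a string $\lw\,\rho_1o_1\cdots\rho_no_n\,\rw$, where $n\geq 0$, the $\rho_j$ are $i$-rounds and $o_j\in O_i$.
\end{itemize}
A \emph{path} from level $m$ to level $n\geq m$ is an element of $\prod_{m\leq i<n}(R_i\times O_i)$. We write $V_n$, or $V_n(\Lambda)$, for the set of paths from level $0$ to level $n$. The \emph{type} of an atom in an $n$-word is the element of $V_n$ formed by the roles and options attached to the words and rounds containing it, from the inside out.
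\end{definition}

For example, the atoms of $\lw\,[\bullet\, r\,\bullet r']\,o\,[\bullet\, r]\,o'\,\rw$ have types $(r,o)$, $(r',o)$ and $(r,o')$.

Let $\Lambda$ have finite length $d\geq1$. The tree $T(\Lambda)$ consists of the non-empty proper prefixes of $d$-words, called \emph{nodes}. Its root is $\lw$. We identify the position of a letter in a string with the prefix ending at that letter. Thus an atom is a node ending with $\bullet$. Note that every atom can be extended to a $d$-word in which it has any prescribed type.

\begin{definition}
An \emph{embedding} $h:T(\Lambda')\to T(\Lambda)$ is a map which is strictly increasing for the prefix order and has the following properties.
\begin{itemize}
\item[(E1)] It sends atoms to atoms.
\item[(E2)] If $u$ ends with a $k$-round $\rho'$, then $h(u)$ ends with an $i$-round $\rho$, for some $i$ such that $O_i=O'_k$. For every $o\in O_i$, the node $h(uo)$ extends $h(u)o$. The positions of any word listed in $\rho'$ are sent into a single word listed in $\rho$ with the same role.
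\end{itemize}
\end{definition}

Embeddings are closed under composition, and $h(u)$ contains at least as many atoms as $u$.

For $1\leq s\leq d$, a node $v$ is \emph{$s$-open} if appending $\rw$ to it completes an $s$-word. In this case the map $\lw u\mapsto vu$ embeds $T(\Lambda\uh s)$ into $T(\Lambda)$. We call it the \emph{restriction} to $v$. Every node extends to a $d$-open node with as many atoms as we like.

\subsection{A bijunctive instance}

Define an infinite profile $\Lambda^\circ$ recursively by
\[
O_i=V_i\times\Ft,\qquad |R_i|=(i+2)^{|O_i|}.
\]
Let $u$ be a prefix of a word over $\Lambda^\circ$. Number its atoms $0,1,\dots$ from the left, and associate a variable $x_n$ with atom number $n$. We define a set of clauses $C(u)$. Whenever a round of $u$ is followed in $u$ by the option $(\tau,\eps)$, put into $C(u)$ the clause
\[
x_n\neq\eps\ \vee\ x_{n'}\neq\eps
\]
for all atoms $n,n'$ which have type $\tau$ in two words listed in this round with distinct roles. The set $C(u)$ increases with $u$.

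\begin{lemma}\label{lem:sat}
Each $C(u)$ is satisfiable.
\end{lemma}

\begin{proof}
Call $\alpha:V_i\to\Ft$ \emph{valid} if, for every $i$-word $w$, giving each atom the value of $\alpha$ at its type satisfies $C(w)$. We show by induction on $i$ that for all $\tau\in V_i$ and $\eps\in\Ft$ there is a valid $\alpha_{\tau,\eps}$ with $\alpha_{\tau,\eps}(\tau)=\eps$. This is clear for $i=0$.

Given $\tau_0(r_0,o_0)\in V_{i+1}$ and $\eps_0$, define $\alpha$ on $V_{i+1}$ as follows. Its slice at $(r_0,o_0)$ is $\alpha_{\tau_0,\eps_0}$. Its slice at any other pair $(r,o)$, with $o=(\tau,\eps)$, is $\alpha_{\tau,1-\eps}$. The clauses created inside $i$-words hold because every slice is valid. A clause created by an $i$-round with option $o$ involves two distinct roles. One of them is some $r\neq r_0$, and the slice at $(r,o)$ makes the corresponding literal true.
\end{proof}

\subsection{A partition lemma}

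In the next lemma, the color of an atom may depend on the whole word, including the part which comes after the atom. The proof iterates a density argument familiar from the pigeonhole principle for trees~\cite{chm}.

\begin{lemma}\label{lem:partition}
Let $\Lambda$ have finite length $d\geq1$ and let $K$ be a finite set. For each $d$-word $w$, let $\chi_w$ be a map from the atoms of $w$ to $K$. There are an embedding $h:T(\Lambda)\to T(\Lambda)$ and a map $\pi:V_d\to K$ with the following property. For every $d$-word $w$ there is a $d$-word $\hat w$, extending $h(u)$ for all nodes $u\prec w$, such that $\chi_{\hat w}(h(a))=\pi(\tau)$ whenever $a$ is an atom of type $\tau$ in $w$.
\end{lemma}

\begin{proof}
Call $i$-words \emph{blocks} of height $2i$, and $i$-rounds blocks of height $2i+1$. A block of height $m+1$ is then a bracketed list of \emph{items} $b\ell$, where $b$ is a block of height $m$ and $\ell$ lies in a finite set $L_m$. An atom in a block of height $m$ has a type in $L_0\times\dots\times L_{m-1}$.

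A \emph{padding} of height $0$ is the identity. A padding of height $m+1$ copies a block from left to right, with two changes. It may insert whole items before each item and before the closing bracket, and it passes the block of each original item through a padding of height $m$. These choices depend only on the preceding items. A padding of height $2d$ gives an embedding, which sends each position to the position of its copy.

It therefore suffices to prove the following by induction on $m$. For every finite $K$ and every family $(\chi_b)$ of $K$-colorings of the atoms of the blocks of height $m$, there are a padding $b\mapsto\hat b$ and a map $\pi$ such that $\chi_{\hat b}$ gives color $\pi(\tau)$ to the copy of every atom of type $\tau$. This is trivial for $m=0$.

Consider height $m+1$. For a list of items $s$, write $\chi_s$ for the coloring of the block obtained by bracketing $s$. A \emph{promise} is a pair $(s,\gamma)$, where $\gamma$ is a partial $K$-coloring of the atoms of $s$, such that every list extending $s$ has an extension $s'$ with $\gamma\subseteq\chi_{s'}$. Promises are ordered by extension of both coordinates, and $(\emptyset,\emptyset)$ is a promise.

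Let $p=(s,\gamma)$ be a promise and let $b\ell$ be an item. Then some promise $p*b\ell$ extends $(sb\ell,\gamma)$ and colors all the atoms of $sb\ell$. Otherwise, go through the finitely many total colorings $\gamma'\supseteq\gamma$ of the atoms of $sb\ell$, each time extending the list so that no further extension $s'$ has $\gamma'\subseteq\chi_{s'}$. The final list contradicts the assumption that $p$ is a promise.

Fix $p$, and color each atom of each block $b$ of height $m$ by the tuple of colors it receives in the promises $p*b\ell$, for $\ell\in L_m$. Apply the induction hypothesis with the color set $K^{L_m}$. We obtain a padding $b\mapsto b^p$ and a map $\pi_p:L_0\times\dots\times L_m\to K$ such that $p*b^p\ell$ gives color $\pi_p(\tau,\ell)$ to the copy of every atom of type $\tau$ in $b$. There are finitely many possibilities for $\pi_p$. Eliminating them one at a time as above, we find $p_0$ and $\pi$ such that every promise extending $p_0$ has an extension $p$ with $\pi_p=\pi$.

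We now define the padding. It keeps a current promise, initially $p_0$, whose list extends the list written so far. When an item $b\ell$ begins, extend the current promise to some $p$ with $\pi_p=\pi$, and insert items until the list of $p$ has been written. Then write $b^p\ell$ and make $p*b^p\ell$ the current promise. Before the closing bracket, if the current promise is $(s,\gamma)$, insert items to reach a list $s'$ extending $s$ with $\gamma\subseteq\chi_{s'}$. Every copied atom now has the color prescribed by $\pi$.
\end{proof}

\section{Affine satisfiability}\label{sec:affine}

Lemma~\ref{lem:partition} will give solutions of an affine instance which depend only on types. In this section we use linearity to make such a solution constant, while keeping many roles and \emph{all} the options. The outcome is Theorem~\ref{thm:lift}.

\subsection{Selections}

\begin{definition}
A \emph{selection} of finite length $e\geq 1$ in a profile $\Lambda$ consists of
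\begin{itemize}
\item levels $m_0<\dots<m_e$, not exceeding the length of $\Lambda$, and a path $c\in V_{m_0}$;
\item for each $k<e$, a non-empty set $I_k\subseteq R_{m_k}$;
\item for each $k<e$ and $o\in O_{m_k}$, a path $c_{k,o}$ from level $m_k+1$ to level $m_{k+1}$.
\end{itemize}
Infinite selections are defined likewise. The profile of the selection is $\Lambda'=(I_k,O_{m_k})_{k<e}$. For $\tau=(r_0,o_0)\cdots(r_{k-1},o_{k-1})\in V_k(\Lambda')$, put
\[
\tau^*=c\,(r_0,o_0)\,c_{0,o_0}\cdots(r_{k-1},o_{k-1})\,c_{k-1,o_{k-1}}\in V_{m_k}(\Lambda).
\]
\end{definition}

A selection in $\Lambda'$ gives, by substitution, a selection in $\Lambda$ with the same profile.

A selection also translates $k$-words $w$ over $\Lambda'$ into $m_k$-words $w^*$ over $\Lambda$. To \emph{wrap} a word $w$ in $(r,o)$ is to form $\lw\,[\,w\,r\,]\,o\,\rw$, and to wrap it in a path is to do this for each step in turn. Let $\bullet^*$ be $\bullet$ wrapped in $c$. For a $k$-round $\rho$, let $\rho^*$ be obtained by translating each listed word. For a $(k+1)$-word $w=\lw\rho_1o_1\cdots\rho_no_n\rw$, wrap each $\lw\rho_j^*o_j\rw$ in $c_{k,o_j}$ and delete the outer brackets of the result. The word $w^*$ is the concatenation of these $n$ strings, enclosed in $\lw\ \rw$.

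The only letters which this wrapping puts before $\rho_j^*$ are opening brackets, and they do not depend on $o_j$. So the translation can be carried out from left to right. Sending each position to its copy, we get an embedding $T(\Lambda')\to T(\Lambda\uh m_e)$. An atom of type $\tau$ in $w$ is sent to an atom of type $\tau^*$ in $w^*$.

\begin{definition}
An \emph{affine system} on $\Lambda$ consists of a non-empty affine subspace $\Pi_i\subseteq\Ft^{V_i}$ for each finite $i$ not exceeding the length of $\Lambda$, such that for all $\pi\in\Pi_{i+1}$ and $(r,o)\in R_i\times O_i$, the slice $\tau\mapsto\pi(\tau(r,o))$ belongs to $\Pi_i$.

A selection of finite length $e$ is \emph{homogeneous} for the system if some $\pi\in\Pi_{m_e}$ is constant on $\{\tau^*:\tau\in V_e(\Lambda')\}$. An infinite selection is homogeneous if all its finite initial parts are.
\end{definition}

An infinite profile is \emph{fast} if $\log|R_i|/|O_i|\to\infty$. The profile $\Lambda^\circ$ is fast.

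\begin{theorem}\label{thm:selection}
Every affine system on a fast profile has an infinite homogeneous selection whose profile is fast.
\end{theorem}

We prove Theorem~\ref{thm:selection} after Lemma~\ref{lem:step}.

\subsection{Linear actions}

An \emph{action} of an infinite profile consists of finite-dimensional $\Ft$-spaces $A_i$, each with a distinguished non-zero vector $\one$, and of linear maps $f\mapsto f\cdot(r,o)$ from $A_i$ to $A_{i+1}$, for $(r,o)\in R_i\times O_i$, which send $\one$ to $\one$. Paths act by composition. In the next two lemmas we fix an action of a fast profile in which \emph{all these maps are injective}.

For a subspace $E\subseteq A_m$, count the distinct maps $E\to A_n$ given by paths from level $m$ to level $n$. By injectivity, this number does not decrease with $n$. Let $\nu(E)\leq\infty$ be its limit. Clearly $\nu$ is monotone, $\nu(E+E')\leq\nu(E)\nu(E')$ and $\nu(E\cdot c)\leq\nu(E)$.

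Call a vector $f$ \emph{bounded} if $\nu(\Ft f)<\infty$. The vector $\one$ is bounded. The bounded vectors of $E$ form a subspace $E^b$, with $\nu(E^b)<\infty$ and $E^b\cdot c\subseteq(E\cdot c)^b$. Call $E$ \emph{settled} if this inclusion is an equality for every path $c$. Subspaces and images of settled spaces are settled. Every $E$ has a settled image, obtained by maximizing $\dim(E\cdot c)^b$.

\begin{lemma}\label{lem:independent}
Let $E\subseteq A_m$ be settled and let $q\geq1$. There are paths $c_1,\dots,c_q$ from level $m$ to a common level, which agree on $E^b$, such that
\[
E\cdot c_j\cap\sum_{i<j}E\cdot c_i=E^b\cdot c_j\qquad(1<j\leq q).
\]
\end{lemma}

\begin{proof}
Fix $0<\delta<1$. We first show, by induction on $\dim E$, that there is a non-empty set $P$ of paths to a common level, which agree on $E^b$, such that
\begin{equation}\label{eq:spread}
|\{c\in P: f\cdot c=g\}|\leq\delta|P|\quad\text{for all }f\in E\smallsetminus E^b\text{ and all }g.
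\end{equation}
If $E=E^b$, the empty path suffices. Otherwise pick $f_0\in E\smallsetminus E^b$. There are arbitrarily large sets of paths of equal length giving pairwise distinct images of $f_0$. Since $\nu(E^b)<\infty$, we may take them to agree on $E^b$. Color a pair of such paths by the subspace of $E$ on which they agree. Ramsey's theorem gives a set $P_1$ of at least $1/\delta$ paths, any two of which agree exactly on the same subspace $E'$. We have $E^b\subseteq E'\subsetneq E$. Apply the induction hypothesis to the common image of $E'$ to get $P_2$, and let $P=\{cc':c\in P_1,\ c'\in P_2\}$. For $f\in E'\smallsetminus E^b$, the image of $f$ is unbounded, so \eqref{eq:spread} follows from the choice of $P_2$. For $f\notin E'$ and fixed $c'\in P_2$, the vectors $f\cdot cc'$ with $c\in P_1$ are pairwise distinct, so \eqref{eq:spread} holds again.

Now take $\delta<|E|^{-q-1}$ and choose $c_1,\dots,c_q\in P$ in turn. The space $Y=\sum_{i<j}E\cdot c_i$ has at most $|E|^q$ elements. By \eqref{eq:spread}, some $c_j\in P$ sends no element of $E\smallsetminus E^b$ into $Y$.
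\end{proof}

\begin{lemma}\label{lem:step}
Let $B\subseteq A_m$ be a subspace with $\one\notin B$, and let $N\geq1$. There are a path $c$ from level $m$ to some level $n$, a set $I\subseteq R_n$ with $|I|\geq N^{|O_n|}$, and paths $(c_o)_{o\in O_n}$ from level $n+1$ to a common level, such that
\[
\one\notin\sum_{r\in I,\ o\in O_n}B\cdot c\,(r,o)\,c_o.
\]
\end{lemma}

\begin{proof}
By injectivity, no image of $B$ contains $\one$. Replace $B$ by an image which is settled, and then by a further image minimizing $\nu=\nu(B^b)$. All images of $B^b$ now have the same value $\nu$. Since the profile is fast, a last replacement ensures that $B\subseteq A_n$ with
\[
|R_n|\geq\bigl(N\,\nu\,2^{\dim B}\bigr)^{|O_n|}.
\]
These replacements define $c$.

We first align the bounded parts. The pairs $(r,o)$ give at most $\nu$ maps on $B^b$. So there is $I'\subseteq R_n$, with $|I'|\geq|R_n|\,\nu^{-|O_n|}$, such that for $r\in I'$ the map given by $(r,o)$ on $B^b$ depends only on $o$. Fix $r\in I'$ and a sufficiently high level $n'$. For each $o$, the paths to level $n'$ which begin with $(r,o)$ give $\nu$ distinct maps on $B^b$. There are only $\nu$ such maps altogether, so every $o$ gives all of them. We can thus choose paths $c'_o$ such that the paths $(r,o)c'_o$, for $r\in I'$ and $o\in O_n$, all agree on $B^b$.

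Let $D$ be the common image of $B^b$, let $B_{r,o}=B\cdot(r,o)c'_o$, and let $E$ be the span of $\one$ and these spaces. After appending one common path to all the $c'_o$, we may assume that $E$ is settled. Since $B$ is settled, $B_{r,o}\cap E^b=D$.

Next we choose the roles. As $\one\notin D$, there is a linear form $\varphi$ on $E^b$ which vanishes on $D$ and has $\varphi(\one)=1$. For each $o$, independently, choose a uniformly random linear extension $\varphi_o$ of $\varphi$ to $E$. It vanishes on $B_{r,o}$ with probability $2^{-\dim(B_{r,o}/D)}\geq2^{-\dim B}$. Hence for some choice of the $\varphi_o$, the set
\[
I=\{r\in I':\varphi_o\text{ vanishes on }B_{r,o}\text{ for every }o\in O_n\}
\]
has size at least $|I'|\,2^{-|O_n|\dim B}\geq N^{|O_n|}$.

Finally, apply Lemma~\ref{lem:independent} to $E$ to get paths $(c''_o)_{o\in O_n}$, and transport each $\varphi_o$ to $E\cdot c''_o$. The transported forms agree on the common image of $E^b$. By the lemma they can be glued, one after the other, into a linear form on $\sum_oE\cdot c''_o$. This form takes the value $1$ at $\one$ and vanishes on $B_{r,o}\cdot c''_o$ for all $r\in I$ and $o\in O_n$. So $c_o=c'_oc''_o$ is as required.
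\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Let $A_i$ be the space of affine functions $\Pi_i\to\Ft$, and let $\one$ be the constant function $1$. Composition with the slice maps $\Pi_{i+1}\to\Pi_i$ defines an action. The set $V_0$ has one element; let $x\in A_0$ be evaluation at it. Then $x\cdot\tau$ is evaluation at $\tau$, for every $\tau\in V_i$. A family of affine functions on $\Pi_i$ has a common zero if its span does not contain $\one$. So it suffices to prove the following statement about an arbitrary action of a fast profile and an arbitrary $x\in A_0$:
\begin{quote}
there are $\eps\in\Ft$ and an infinite selection with fast profile $\Lambda'$ such that, for every $k$, the span of $\{(x+\eps\one)\cdot\tau^*:\tau\in V_k(\Lambda')\}$ does not contain $\one$.
\end{quote}

We reduce this to the injective case. Given a subspace $E$, choose a path $c$ minimizing $\dim(E\cdot c)$. Then every path is injective on $E\cdot c$. Let $A'_0$ be such an image of the span of $\one$ and $x$, and let $A'_{k+1}$ be such an image of $\sum_{r,o}A'_k\cdot(r,o)$. The chosen paths define a selection which keeps all the roles at the selected levels. Its profile is a subsequence of the original one, hence is fast, and it acts injectively on the spaces $A'_k$. Since selections compose, it is enough to treat this action and the image of $x$ in $A'_0$.

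So assume that the action is injective. Choose $\eps$ with $x+\eps\one\neq\one$, and let $B_0$ be the span of $x+\eps\one$. Apply Lemma~\ref{lem:step} to $B_k$ with $N=k+1$, and let $B_{k+1}$ be the resulting sum. The path $c$ of the first application is the initial path of our selection. The path $c$ of each later application is appended to all the paths $c_o$ of the preceding one. The profile of the selection is fast. The $k$-th span is an image of $B_k$, so it does not contain $\one$.
\end{proof}

\subsection{Large profiles}

Write $\Lambda^{\geq s}$ for the profile obtained by deleting the first $s$ pairs of $\Lambda$.

\begin{definition}
Every profile of finite length $d\geq1$ is \emph{$0$-large}. Such a profile $\Lambda$ is \emph{$(t+1)$-large} if
\begin{itemize}
\item[(L1)] for some $s$ with $1\leq s<d$, we have $|R_s|>|O_s|$, and both $\Lambda\uh s$ and $\Lambda^{\geq s}$ are $t$-large;
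\item[(L2)] every affine system on $\Lambda$ has a homogeneous selection with a $t$-large profile.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:large}
If $\Lambda$ is fast, then for every $t$, the profile $\Lambda\uh d$ is $t$-large for all sufficiently large $d$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all fast profiles at once. Condition (L1) follows from the induction hypothesis, because each $\Lambda^{\geq s}$ is fast and $|R_s|>|O_s|$ for large $s$.

Call an affine system on $\Lambda\uh d$ \emph{bad} if it has no homogeneous selection with a $t$-large profile. For each $d$ there are finitely many systems, and truncations of bad systems are bad. If (L2) fails for infinitely many $d$, then K\"onig's lemma gives an affine system on $\Lambda$ all of whose truncations are bad. By Theorem~\ref{thm:selection}, this system has a homogeneous selection with a fast profile. By the induction hypothesis, some finite initial part of it has a $t$-large profile, a contradiction.
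\end{proof}

\begin{theorem}\label{thm:lift}
Let $\Lambda$ be $(t+1)$-large. For each node $u\in T(\Lambda)$, let $Q(u)$ be a solvable finite set of linear equations over $\Ft$, increasing with $u$. For each atom $a$, let $z_a$ be a variable. There are a $t$-large profile $\Lambda'$, an embedding $h:T(\Lambda')\to T(\Lambda)$ and $\eps\in\Ft$ such that
\[
Q(h(u))\cup\{z_{h(a)}=\eps: a\preceq u\text{ is an atom}\}
\]
is solvable for every $u\in T(\Lambda')$.
\end{theorem}

\begin{proof}
Let $d$ be the length of $\Lambda$. For a $d$-word $w$, let $Q(w)$ be the value of $Q$ at the longest proper prefix of $w$. Consider a prefix $vw$ of a $d$-word, where $w$ is an $i$-word. Say that $\pi\in\Ft^{V_i}$ \emph{fits} this occurrence of $w$ if $Q(vw)$ has a solution with $z_a=\pi(\tau)$ for every atom $a$ of $w$, where $\tau$ is the type of $a$ in $w$. Let $\Pi_i$ be the set of $\pi$ which fit every occurrence of every $i$-word. It is empty or an affine subspace.

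We first arrange that $\Pi_d\neq\emptyset$. Choose a solution of $Q(w)$ for each $d$-word $w$, and let $\chi_w(a)$ be the value it gives to $z_a$. Let $h_0$ and $\pi$ be given by Lemma~\ref{lem:partition}. After replacing $Q(u)$ by $Q(h_0(u))$ and $z_a$ by $z_{h_0(a)}$, the map $\pi$ fits every $d$-word. It suffices to prove the theorem for the new data and compose with $h_0$.

Let $i<d$, let $vw$ be as above, and let $(r,o)\in R_i\times O_i$. The string $vw\,r\,]\,o\,\rw$ ends with an $(i+1)$-word, in which an atom of type $\tau$ in $w$ has type $\tau(r,o)$. As $Q$ is increasing, the slice at $(r,o)$ of any member of $\Pi_{i+1}$ fits this occurrence of $w$. So all slices of members of $\Pi_{i+1}$ lie in $\Pi_i$, and $(\Pi_i)_{i\leq d}$ is an affine system.

By (L2), there are a selection with a $t$-large profile $\Lambda'$ and last level $m$, and some $\pi\in\Pi_m$ with a constant value $\eps$ on the selected types. Let $h$ be the embedding $T(\Lambda')\to T(\Lambda\uh m)$ given by the selection, followed by the restriction to the $m$-open node consisting only of opening brackets. Given $u\in T(\Lambda')$, complete it to a word $w$. Then $\pi$ fits the corresponding occurrence of $w^*$, which gives the required solution.
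\end{proof}

\section{The strength of satisfiability}

\subsection{A model of the affine principle}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
Let $(M,\mathcal X)$ be a countable structure elementarily equivalent to the standard model $(\omega,\mathcal P(\omega))$ of second-order arithmetic, with $M$ nonstandard. Objects coded in it are called \emph{internal}. The results of Sections~\ref{sec:words} and~\ref{sec:affine} hold for internal objects. From now on, profiles, nodes and embeddings are internal. By Lemma~\ref{lem:large}, some $M$-finite initial part of $\Lambda^\circ$ is $t$-large for a nonstandard $t$. Let $T^\circ$ be its tree.

A \emph{condition} is a tuple $(\Lambda,f_0,\dots,f_n)$, with $n\in\omega$, such that
\begin{itemize}
\item $\Lambda$ is $t$-large for some nonstandard $t\in M$;
\item $f_0:T(\Lambda)\to T^\circ$ is an embedding;
\item for $1\leq i\leq n$, $f_i$ is an internal map from $T(\Lambda)$ to binary strings which preserves the prefix order, and $f_i(u)$ contains at least as many ones as $u$ contains atoms.
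\end{itemize}
If $\Lambda'$ is $t'$-large for a nonstandard $t'$ and $h:T(\Lambda')\to T(\Lambda)$ is an embedding, then $(\Lambda',f_0\circ h,\dots,f_n\circ h)$ is a condition, which we call the \emph{extension along $h$}.

We build an $\omega$-sequence of conditions, starting with the identity map of $T^\circ$. Each is an extension of the previous one, possibly with one more map appended. The \emph{true nodes} of a condition in the sequence are the images of the roots of the later conditions under the composed embeddings. They form a chain. Let $G_i$ be the union of the strings $f_i(u)$ over the true nodes $u$. This does not depend on the condition used.

For each $b\in M$, at some step we extend along the restriction to a $d$-open node with at least $b$ atoms, where $d$ is the length of the current profile. So true nodes contain arbitrarily many atoms. Each $G_i$ is therefore a sequence indexed by $M$ with $M$-finite initial segments, and for $i\geq1$ it is the characteristic function of an unbounded set. Let $C$ be the union of the sets of clauses $C(u)$ over the initial segments $u$ of $G_0$.

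A \emph{name} is a $\Sigma^0_1$ formula with one free number variable and with parameters among the elements of $M$ and the $G_i$. Let $W$ be the set it defines. Given a condition having maps $f_i$ for all the $G_i$ in the name, let $W(u)$ be the set of $y\leq|u|$ for which the formula has a witness at most $|u|$ that can be verified from the strings $f_i(u)$. The map $u\mapsto W(u)$ is internal and increasing, and $W$ is the union of the $W(u)$ over the true nodes.

For every name, every positive $b\in M$ and every $\eps\in\Ft$, we meet the following requirements.
\begin{itemize}
\item[(a)] $W\cap[0,b]$ is $M$-finite.
\item[(b)] If $W$ is unbounded, then $C$ contains $x_n\neq\eps\vee x_{n'}\neq\eps$ for some $n,n'\in W$.
\item[(c)] If $W$ is unbounded, then so is its intersection with some residue class modulo $b$.
\item[(d)] Read $W$ as a set of linear equations over $\Ft$ in variables $z_y$, $y\in M$. Either some $M$-finite subset of $W$ is unsolvable, or there are $i\geq1$ and $\eps'\in\Ft$ such that every $M$-finite subset of $W$ with bounded witnesses has a solution giving the value $\eps'$ to all its variables $z_y$ with $y\in G_i$.
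\end{itemize}
There are countably many requirements, so it suffices to show how to meet one of them. Let the current profile $\Lambda$ have length $d$ and be $(t+1)$-large, with $t$ nonstandard. Let $s$ be given by (L1).

\smallskip
\emph{Requirement} (a). Choose a $d$-open node $u$ maximizing the size of $W(u)\cap[0,b]$, and extend along the restriction to $u$. Then $W\cap[0,b]=W(u)\cap[0,b]$.

\smallskip
\emph{A case distinction for} (b) \emph{and} (c). Suppose that for some $s$-open node $v$, the sets $W(u)$ have a common bound in $M$ as $u$ ranges over the image of the restriction to $v$. Extend along this restriction, whose profile $\Lambda\uh s$ is $t$-large. Then $W$ is bounded and both requirements are met. So we may assume the following.
\begin{itemize}
\item[$(*)$] Whenever an $s$-word has just been opened, and for every $y\in M$, we can continue inside this word to a node $u$ such that $W(u)$ has an element greater than $y$.
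\end{itemize}
After reaching such a node we can still add any number of atoms before closing the word.

\smallskip
\emph{Requirement} (b). Starting from the root, open an $s$-round. We list in it $|O_s|+1$ words with distinct roles, which is possible since $|R_s|>|O_s|$. Suppose that the $j$-th word is opened at the node $v_j$. Use $(*)$ to enumerate into $W$ some $n_j$ greater than the number of atoms of $f_0(v_j)$. Then add more than $n_j$ atoms and close the word, at a node $v'_j$. Atom number $n_j$ of $f_0(v'_j)$ exists and lies after the position $f_0(v_j)$.

Close the round, at a node $u$. By (E2), $f_0(u)$ ends with an $i$-round over $\Lambda^\circ$, where $O_s=V_i(\Lambda^\circ)\times\Ft$, and the atoms $n_j$ lie in words listed in this round with pairwise distinct roles. There are more than $|V_i(\Lambda^\circ)|$ of these atoms, so two of them, $n_j$ and $n_{j'}$, have the same type $\tau$ in their words. Let $o=(\tau,\eps)$. By (E2) again, $C(f_0(uo))$ contains the clause $x_{n_j}\neq\eps\vee x_{n_{j'}}\neq\eps$. Extend along the restriction to a $d$-open node above $uo$.

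\smallskip
\emph{Requirement} (c). Define an embedding $g:T(\Lambda^{\geq s})\to T(\Lambda)$ by copying strings from left to right and replacing each atom $a$ by an $s$-word. By $(*)$, we can choose this word to contain an atom $g(a)$ such that $W(g(a))$ has an element $y_a>|a|$. Color $a$ by the residue of $y_a$ modulo $b$, and let $h$ and $\pi$ be given by Lemma~\ref{lem:partition} for $\Lambda^{\geq s}$. The color of $h(a)$ does not depend on what follows $a$, whereas $a$ can be given any type. So $\pi$ is constant, and all the $y_{h(a)}$ have the same residue. Extend along $g\circ h$. As $a$ ranges over the atoms of the true nodes of the new condition, the numbers $y_{h(a)}$ belong to $W$ and are unbounded.

\smallskip
\emph{Requirement} (d). If some $W(u)$ is unsolvable, extend along the restriction to a $d$-open node above $u$. Otherwise, apply Theorem~\ref{thm:lift} with $Q(u)=W(u)$, assigning the variable $z_{|a|}$ to the atom $a$. This gives an embedding $h$ and a value $\eps'$. Extend along $h$ and append a new map $f_i$, where $f_i(u)$ is the binary string of length $|h(u)|+1$ having ones exactly at the places $|h(a)|$, for the atoms $a\preceq u$. An $M$-finite subset of $W$ with bounded witnesses is contained in $W(h(u))$ for some true node $u$, and we may take $|h(u)|$ greater than the indices of its variables. Theorem~\ref{thm:lift} then gives the required solution.

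\smallskip
This ends the construction. By (a), $\Sigma^0_1$ induction holds in $M$ with the $G_i$ as parameters. Let $\mathcal S$ consist of the subsets of $M$ which are $\Delta^0_1$-definable from finitely many $G_i$. Then $(M,\mathcal S)\models\rca$ by \cite[Lemma IX.1.8]{simpson}, and every set in $\mathcal S$ has a name.

If $\kappa:M\to[0,b)$ is in $\mathcal S$, then (c) applied to $\{by+\kappa(y):y\in M\}$ gives an unbounded color class. So $\bst$ holds.

Consider an instance of $\aff$ in $\mathcal S$. Using the increasing enumeration of its variables, we can rewrite it as a finitely satisfiable set of equations in the $z_y$. By $\Sigma^0_1$ bounding, each of its finite subsets has bounded witnesses. So (d) provides an infinite homogeneous set in $\mathcal S$, and $\aff$ holds.

The set $C$ is only $\Sigma^0_1$, so we pad it. For each $m\in M$ and each clause $\ell\vee\ell'$ of $C(G_0\uh m)$, take a new variable $y=y_{m,\ell,\ell'}$ and the two clauses $\ell\vee y$ and $\neg y\vee\ell'$. The set $C'$ of all these clauses belongs to $\mathcal S$, and it is finitely satisfiable by Lemma~\ref{lem:sat}. By (b), no infinite subset of $\{x_n:n\in M\}$ in $\mathcal S$ is homogeneous for $C'$. Thus $\lrsat(\mathrm{Bijunctive})$ fails, and by Theorem~\ref{thm:patey} so does $\bij$.
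\end{proof}

\subsection{A model of the bijunctive principle}\label{sec:bij}

The conditions in the next proof carry a set of forbidden strings, as in bushy tree forcing~\cite{km}. Here the smallness of that set is measured by implications between literals.

\begin{lemma}\label{lem:dnc}
Suppose that $Z$ computes no d.n.c.\ function. Every $Z$-computable instance $C$ of $\bij$ has an infinite homogeneous set $H$ such that $Z\oplus H$ computes no d.n.c.\ function.
\end{lemma}

\begin{proof}
In this proof, c.e.\ means $Z$-c.e. A set of literals is \emph{consistent} if some assignment satisfies it together with $C$. Write $\ell\Rightarrow\ell'$, and say that $\ell$ \emph{implies} $\ell'$, if $\{\ell,\neg\ell'\}$ is inconsistent. This is a c.e.\ preorder. The satisfying assignments of $C$ are closed under coordinatewise majority. By induction and compactness, a set of literals is therefore consistent as soon as its subsets of size at most two are. Any enumeration of an infinite consistent set of literals computes an infinite homogeneous set. So we may assume that no infinite c.e.\ set of literals is consistent. In particular $C$ entails only finitely many literals, so only finitely many literals are inconsistent.

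It follows that every infinite c.e.\ set $Y$ of literals contains a c.e.\ sequence of pairwise disjoint pairs $\ell_i\neq\ell'_i$ with $\ell'_i\Rightarrow\neg\ell_i$. Applying this to $\{\neg\ell_i:i\in\omega\}$, we get $i\neq j$ with $\neg\ell_i\Rightarrow\ell_j$, and hence $\ell'_i\Rightarrow\ell_j$. So we have:
\begin{itemize}
\item[$(\dagger)$] every infinite c.e.\ set of literals has two distinct members, one of which implies the other.
\end{itemize}

Let $U$ be a set of finite sequences of literals. A literal $\ell$ \emph{reaches $U$ from $\sigma$} if $\sigma\eta\in U$ for some finite sequence $\eta$ of literals implied by $\ell$. A \emph{condition} is a triple $(\sigma,Y,U)$ such that
\begin{itemize}
\item $\sigma$ is a finite sequence of literals and $Y$ is an infinite c.e.\ set of literals;
\item $U$ is c.e., is closed under extension, and contains all inconsistent sequences;
\item no member of $Y$ reaches $U$ from $\sigma$.
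\end{itemize}
In particular $\sigma\notin U$. An extension of a condition may lengthen $\sigma$, enlarge $U$ and change $Y$. We start with the empty sequence, the set of consistent literals and the set of inconsistent sequences.

\begin{claim}
Let $(\sigma,Y,U)$ be a condition and let $Y_0\subseteq Y$ be infinite and c.e. Suppose that from each $\ell\in Y_0$ we can $Z$-compute a sequence $\eta_\ell$ of literals implied by $\ell$. Then $(\sigma\eta_\ell,Y',U)$ is a condition for some $\ell\in Y_0$ and some $Y'$.
\end{claim}

\emph{Proof of claim.} Let $X_\ell$ be the set of literals reaching $U$ from $\sigma\eta_\ell$. These sets are uniformly c.e. If the claim fails, each $X_\ell$ meets every infinite c.e.\ set, and hence meets it infinitely often. We can then enumerate distinct $\ell_0,\ell_1,\dots\in Y_0$ with $\ell_j\in X_{\ell_i}$ for all $i<j$. By $(\dagger)$, for some $i<j$, one of $\ell_i,\ell_j$ implies both. This literal implies all of $\eta_{\ell_i}$ and reaches $U$ from $\sigma\eta_{\ell_i}$. So it reaches $U$ from $\sigma$, a contradiction. This proves the claim.

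\smallskip
Taking $\eta_\ell=\ell$, with $\ell$ not in $\sigma$, we can always add a new literal to $\sigma$. Now let $\Psi$ be a Turing functional, and put
\[
U^*=\{\eta:\exists e\ \Psi^{Z\oplus\eta}(e){\downarrow}=\Phi_e(e){\downarrow}\},\qquad
U_e=\{\eta:\Psi^{Z\oplus\eta}(e){\downarrow}\}.
\]
If infinitely many members of $Y$ reach $U^*$ from $\sigma$, the claim gives an extension whose sequence lies in $U^*$. Otherwise, remove those members from $Y$. If for every $e$ some remaining member reached $U_e$ from $\sigma$, then the first computations found would define a $Z$-computable d.n.c.\ function. So $(\sigma,Y,U\cup U_e)$ is a condition for some $e$.

Alternating these steps for all $\Psi$, we build an infinite sequence $g$ of literals with no initial segment in any of the sets $U$ used. Its range is infinite and consistent. Each $\Psi^{Z\oplus g}$ is partial or agrees with $e\mapsto\Phi_e(e)$ somewhere. So any infinite homogeneous set computed from $g$ is as required.
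\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Iterate Lemma~\ref{lem:dnc} to get sets $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$, none of which computes a d.n.c.\ function, such that every instance computable in some $Z_i$ has a solution computable in some $Z_j$. The Turing ideal they generate satisfies $\bij$ and not $\dnr$. By Theorem~\ref{thm:patey}, it does not satisfy $\aff$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The four arrows come from inclusions between sets of relations, together with the equivalences recalled in the introduction. Every $\omega$-model satisfies $\bst$. So by Theorems~\ref{thm:aff} and~\ref{thm:bij}, the principles $\aff$ and $\bij$ are incomparable over $\rca+\bst$. Any implication not generated by the arrows would make them comparable. Finally, $\rcolor$ fails in an $\omega$-model~\cite{bps}, so the provable principles form a fifth class.
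\end{proof}

\section{Conclusions and questions}

\subsection{Summary of the separations}

The classification in Theorem~\ref{thm:patey} cannot be coarsened. A nontrivial language has the strength of $\rwkl$ exactly when it is neither affine nor bijunctive, and has the strength of $\rcolor$ exactly when it is both. The two intermediate classes are separated for different reasons. Linear equations yield diagonally non-computable functions, and 2-clauses do not. Conversely, 2-clauses can make many consistent events pairwise exclusive. This is impossible for non-empty affine subspaces of bounded codimension, and the choice of roles in Lemma~\ref{lem:step} exploits that fact.

\subsection{Open questions}

Theorem~\ref{thm:main} settles the implications over $\rca$, but our proof of Theorem~\ref{thm:aff} does not give an $\omega$-model: the largeness of the profiles must decrease infinitely often without running out.

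\begin{question}
Is every $\omega$-model of $\aff$ a model of $\bij$? Is this already true of $\rcolor$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:aff} remain true with $\Sigma^0_2$ induction in place of $\bst$?
\end{question}

\end{document}
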